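\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\xhdr}[1]{\vskip 6pt \noindent{\bf #1.}}

\begin{document}

\title{Selling Information to a Buyer Who Can Walk Away}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A buyer of information may stop paying as soon as he has learned enough.
Babaioff, Kleinberg and Paes Leme (EC 2012) found the optimal way to sell
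information when the buyer is committed to finishing the protocol, and when his
signal is independent of the seller's. For uncommitted buyers with correlated
signals and no payments from the seller, they asked for a description of the
optimal protocols, and for an algorithm deciding whether a target revenue can be
extracted.

We answer both questions. Every protocol can be replaced by a \emph{metered
mechanism}, in which the buyer reports his type and pays installments until the
seller stops him and recommends an action. This gives a fully polynomial-time
approximation scheme for the optimal revenue. An optimal protocol need not
exist, and the requested decision algorithm does not exist: the problem is
undecidable, already with two actions and a bounded number of states and types.
It is also undecidable whether the optimal revenue equals the full surplus.
\end{abstract}

\section{Introduction}
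\label{sec:intro}

Consider a data provider who knows something about a visitor to a web page, and
an advertiser who must choose an ad for that visitor. The advertiser has some
data of his own, which affects both how much he values the provider's
information and what he expects it to say. The provider can exploit this by
making the price depend on what the information turns out to be, since
advertisers with different expectations then see different expected prices. The
difficulty is that a bill of this kind is itself informative. An advertiser who
is free to leave can read it, draw his conclusions, and not pay.

How should information be sold to such a buyer? How long does the conversation
have to be? Can the best revenue be computed?

These questions were raised by Babaioff, Kleinberg and Paes Leme~\cite{BKP}. In
their model a seller (she) knows a state $\omega$, a buyer (he) knows his type
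$\theta$, and the two exchange messages and money under a protocol that the
seller designs and follows. The main theorems of~\cite{BKP} say that a single
round is optimal, and that an optimal mechanism can be found in polynomial time,
in two cases: when the buyer is \emph{committed} to completing the protocol, and
when $\omega$ and $\theta$ are independent. A refundable deposit can substitute
for commitment. What remains is the case of an \emph{uncommitted} buyer,
correlated signals, and \emph{no positive transfers}, meaning that the seller
never pays the buyer. They showed that one round is not optimal there. Their main
open problem~\cite[Open Problem 5.1]{BKP} is to characterize the
revenue-maximizing protocols in this case, and in particular to determine whether
an algorithm can decide if a given revenue is achievable.

\xhdr{Our results}
Throughout the paper buyers are uncommitted and protocols have no positive
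transfers. We write $\OPT$ for the supremum of the revenue over all protocols.

Our first result supplies a revelation principle and an algorithm for this case.
In a \emph{metered mechanism} the buyer announces his type, and the seller, who
knows $\omega$, secretly draws a total price and a recommended action. The buyer
then pays fixed installments. He hears only ``continue'' until his payments reach
the secret price, at which point he hears the recommendation.

\begin{theorem}\label{thm:intro-metered}
Every protocol can be replaced by a metered mechanism with the same revenue in
which honest play is optimal for the buyer. Such a mechanism with revenue at
least $(1-\eps)\OPT$ can be computed in time polynomial in the input size and
$1/\eps$.
\end{theorem}

The numbers of states, types and actions are all part of the input, and the
incentive constraints hold exactly. The loss of $\eps$ cannot be avoided, nor can
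a polynomial dependence of the output on $1/\eps$. This is visible in the example
that~\cite{BKP} used to separate two rounds from one, for which they proved
$0.4665\le\OPT<0.5$.

\begin{theorem}\label{thm:intro-example}
In Example 5.3 of~\cite{BKP}, which has two states, two types and two actions,
$\OPT=(2+\sigma)/6\approx0.4827$, where $\sigma$ is the positive root of
$81e^{\sigma/9}=85+5\sigma$. This number is transcendental and no protocol
attains it. With at most $k$ payments in each execution, the best revenue is
$\OPT-\Theta(1/k)$.
\end{theorem}

Theorem~\ref{thm:intro-metered} gives a procedure that settles whether a target
$R$ can be extracted whenever $R\ne\OPT$. One might expect the remaining case to
be a technicality. Our main result shows that it is not, and answers the
algorithmic question of~\cite{BKP} in the negative.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that each of the following questions is undecidable
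for rational inputs with two actions, at most $C$ states, at most $C$ types, and
a prior of full support.
\begin{enumerate}
\item[(i)] Does some protocol extract revenue $R$?
\item[(ii)] Is $\OPT>R$?
\item[(iii)] Is $\OPT$ equal to the full surplus?
\end{enumerate}
\end{theorem}

By (iii), the question whether $\OPT\ge R$ is undecidable too, so the result does
not depend on whether a supremum counts as achieved. Part (iii) contrasts with
the committed case. There a rank condition in the style of Cr\'emer and
McLean~\cite{CM} guarantees full surplus extraction~\cite[Theorem 4.2]{BKP}, and
a linear program decides the question in general.

All three theorems come from treating the amount paid so far as \emph{time}. The
buyer then faces a stopping problem, and his incentive constraints become linear
differential inequalities. To prove Theorem~\ref{thm:main} we show that such
inequalities, with constant coefficients and on the interval $[0,1]$, can force
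an entire infinite run of a counter machine, although their solution set is
convex (Theorem~\ref{thm:simulation}).

\xhdr{Related work}
The closest successor of~\cite{BKP} is the paper of Chen, Xu and
Zheng~\cite{CXZ}, who add budgets and obtain optimal mechanisms from linear
programs of polynomial size. We follow them in using action recommendations as
signals. For correlated signals their mechanisms take a deposit and make a
refund, which our setting forbids. Bergemann, Bonatti and Smolin~\cite{BBS} and
Cai and Velegkas~\cite{CV} study menus of experiments that are paid for in
advance. H\"orner and Skrzypacz~\cite{HS} find that selling gradually helps in a
game where neither side can commit and the buyer has no private type. We know of
no earlier normal form, approximation scheme or undecidability result for the
case considered here.

Once money is read as time, our problem resembles persuading an agent who decides
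when to stop, as studied by Koh and Sanguanmoo~\cite{KS} and by Koh, Sanguanmoo
and Zhong~\cite{KSZ}. Merging all messages that mean ``continue'' is standard in
that literature and goes back to Forges~\cite{Forges} and
Myerson~\cite{Myerson}. Our upper bound on revenue is a weak duality argument
related to the multipliers of~\cite{KSZ}. In~\cite{KSZ} the agent shares the
designer's prior, whereas our problem is about screening buyers with different
beliefs. Our rounding step uses the known device of discounting all prices in
proportion, often attributed to Nisan; see~\cite{BBHM,MP}.

Running a machine in bounded time with geometrically shrinking steps is familiar
from hybrid systems~\cite{AM,BDGORW}. Those systems switch between discrete modes
or regions, while we have only one conjunction of linear inequalities. For linear
control systems with convex control sets, Fijalkow et al.~\cite{FOPSW} and Dantam
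and Pouly~\cite{DP} give partial decidability results and reductions from open
problems of Skolem type. Our clock resembles the chattering controls of
Fuller~\cite{Fuller}. Monniaux~\cite{Monniaux}, studying polyhedral invariants,
places the configurations of a machine on a parabola so that convex combinations
cannot forge them, and we use a parabola for the same purpose.

\section{Setting: Contexts, Protocols and Costs}
\label{sec:model}

We use the model of~\cite{BKP}. There are finite sets $\Omega$ of states,
$\Theta$ of types and $A$ of actions. A \textbf{context} consists of a
distribution $\mu$ on $\Omega\times\Theta$ and a payoff function
$u(\theta,\omega,a)$. As input to an algorithm, both are tables of rational
numbers.

\begin{defn}[Protocol]
A \emph{protocol} is a finite rooted tree with three kinds of internal nodes. At
a seller node a child is drawn from a prescribed distribution that depends on
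$\omega$. At a buyer node the buyer picks a child. A transfer node has one child,
and the buyer reaches it by paying a prescribed amount, which is nonnegative. The
buyer sees the path. At any buyer or transfer node he may \emph{defect}, that is,
leave without paying anything further. After defecting or reaching a leaf he
chooses an action $a$ and receives $u(\theta,\omega,a)$ minus his payments.
\end{defn}

A protocol \emph{extracts revenue $R$} if the types have optimal strategies under
which the expected payment is at least $R$. The supremum of these $R$ over all
protocols is $\OPT$.

It is convenient to let the buyer minimize a cost. Define vectors
$m_\theta,\ell_{\theta,a}\in\R_+^\Omega$ and a function $L_\theta$ by
\[
m_\theta(\omega)=\mu(\omega,\theta),\quad
\ell_{\theta,a}(\omega)=\mu(\omega,\theta)\bigl(\max_{b}u(\theta,\omega,b)-u(\theta,\omega,a)\bigr),\quad
L_\theta(x)=\min_a\ \ell_{\theta,a}\cdot x .
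\]
We regard the final action as part of a strategy. Given $\omega$, a strategy
determines the joint law of the total payment $T$ and the action $\alpha$,
whichever type plays it. For type $\theta$ its \textbf{payment} and
\textbf{regret} are
\[
\textstyle\sum_\omega m_\theta(\omega)\,\E[T\mid\omega]
\qquad\text{and}\qquad
\sum_\omega\E[\ell_{\theta,\alpha}(\omega)\mid\omega],
\]
and its \textbf{cost} is their sum. Optimal strategies are those of least cost,
and revenue is the sum of the types' payments.

Type $\theta$ can secure cost $L_\theta(\one)$ by never paying. The \textbf{full
surplus} is $\sum_\theta L_\theta(\one)$. A posted price for $\omega$ can collect
the surplus of any one type, so
\begin{equation}\label{eq:trivial}
\textstyle\max_\theta L_\theta(\one)\le\OPT\le\sum_\theta L_\theta(\one).
\end{equation}
Inequalities between vectors, and monotonicity of curves, are meant
coordinatewise.

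\section{Metered Mechanisms}
\label{sec:metered}

\begin{defn}[Metered Mechanism]
A \emph{metered mechanism} has \emph{levels} $0=t_0<t_1<\dots<t_k$ and, for each
type $\theta$, vectors $y^\theta_{i,a}\in\R_+^\Omega$ ($0\le i\le k$, $a\in A$)
that sum to $\one$. The buyer reports $\theta$, and the seller privately draws
$(i,a)$ with probability $y^\theta_{i,a}(\omega)$. At each stage $q=0,\dots,i-1$
she says ``continue'' and charges $t_{q+1}-t_q$. At stage $i$ she recommends $a$
and the protocol ends. The mechanism is \emph{valid} if it is optimal for every
type to be \emph{honest}: to report truthfully, never defect, and follow the
recommendation.
\end{defn}

This is a protocol, since the private draw can be made stage by stage with
conditional probabilities.

\begin{theorem}[Metered Revelation Principle]\label{thm:normal}
Fix a protocol and an optimal strategy for each type. There is a valid metered
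mechanism in which honest play gives the same joint law of state, type, total
payment and action. Its levels may be any finite set that contains $0$ and all
possible total payments.
\end{theorem}

The proofs for this section are in Appendix~\ref{app:metered}. The reason the
theorem holds is that payments only accumulate. A buyer in the original protocol
can therefore find out whether the total would exceed $t$ while spending at most
$t$, and this is all that a meter tells him before it stops.

\xhdr{A linear program}
A pure strategy that enters a metered mechanism consists of a report $\theta$, a
\emph{cap} $t_q$ beyond which the buyer will not pay, and a choice of actions. Let
$x^\theta_q=\sum_{i>q}\sum_a y^\theta_{i,a}$. For fixed levels, the best valid
mechanism is the solution of
\[
\begin{aligned}
\mathbf{LP:}\quad&\max\ \textstyle\sum_{\theta,i,a}t_i\,m_\theta\cdot y^\theta_{i,a}\quad\text{s.t.}\\
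&\textstyle\sum_{i,a}(\ell_{\eta,a}+t_im_\eta)\cdot y^\eta_{i,a}
\le\sum_{i\le q}\sum_a\bigl(L_\eta(y^\theta_{i,a})+t_i\,m_\eta\cdot y^\theta_{i,a}\bigr)\\
&\hspace{13em}+L_\eta(x^\theta_q)+t_q\,m_\eta\cdot x^\theta_q&&\forall\eta,\theta,q,\\
&\textstyle\sum_{i,a}y^\theta_{i,a}=\one,\qquad y^\theta_{i,a}\ge0&&\forall\theta,i,a.
\end{aligned}
\]
The first constraint compares the honest cost of type $\eta$ with his least cost
for report $\theta$ and cap $t_q$. Defecting at the root is no better than using
cap $0$. Each term $L_\eta(\cdot)$ can be replaced by a variable bounded above by
$|A|$ linear forms, so this is a linear program of size polynomial in $k$,
$|\Omega|$, $|\Theta|$ and $|A|$.

\xhdr{Choosing the levels}
Let $S=\max_\theta L_\theta(\one)$ and
$H=\max_{\theta,\omega,a,b}\,(u(\theta,\omega,b)-u(\theta,\omega,a))$. If $S=0$
then $\OPT=0$, so assume $S>0$.

\begin{lemma}[Geometric Levels]\label{lem:grid}
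Let $0<\eps\le1/10$, $\delta=\eps^2S$ and $B=H^2/\delta$. Take as levels $0$ and
the numbers $\delta(1+\eps^2)^i$, $i\ge0$, that are at most $B$. Then the value
of $\mathbf{LP}$ is at least $(1-5\eps)\OPT$.
\end{lemma}

There are $O(\eps^{-2}\log\frac{H}{\eps S})$ levels. When $1/\eps$ is an integer,
their number and their bit lengths are polynomial in $1/\eps$ and the input size.
Theorem~\ref{thm:intro-metered} follows.

\section{Contexts with Two Actions}
\label{sec:two}

We now introduce a family of contexts whose revenue can be bounded sharply from
both sides. Every buyer wants to know whether the state is a special state
$\star$. One type, the \emph{main type}, is to be charged his whole surplus. The
other types, the \emph{guards}, hold different beliefs, and their option of
imitating him and then leaving limits how the charge can be spread over the
states.

From here on we allow $\mu$ to have any positive total mass. Normalizing it
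divides all costs and revenues by the same number.

\begin{defn}[Yes/No Context]\label{def:yesno}
Let $\Omega=\{\star\}\cup\mathcal I$, $\Theta=\{0\}\cup\mathcal J$ and
$A=\{\yes,\no\}$. Type $0$ is the main type, and the $\star$ coordinate of a
vector is written first. A \emph{yes/no context} with data $(F,G,f,d)$, where
$F,G\in\R^{\mathcal I\times\mathcal J}$, $f\in\R^{\mathcal I}$ and
$d\in\R^{\mathcal J}$ have positive entries, is a context of full support in
which
\begin{gather}
m_j=(d_j,G_{\cdot j}),\quad \ell_{j,\yes}=(0,F_{\cdot j})\quad(j\in\mathcal J),
\qquad \ell_{\theta,\no}=(h_\theta,0)\quad(\theta\in\Theta),\label{eq:guards}\\
\textstyle\kappa\,m_0=\sum_jm_j+(-\beta,f),\qquad \ell_{0,\yes}=W\sum_j\ell_{j,\yes},\label{eq:maintype}\\
\textstyle W\ge1,\qquad m_0\le W\sum_jm_j,\qquad\sum_jh_j\le(1+\kappa)h_0,\label{eq:sizes}
\end{gather}
for some positive numbers $\beta,\kappa,W$ and $h_\theta$. Sums over $j$ range
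over $\mathcal J$.
\end{defn}

Any such vectors come from a context: set $\mu(\omega,\theta)=m_\theta(\omega)$
and $u(\theta,\omega,a)=-\ell_{\theta,a}(\omega)/m_\theta(\omega)$.

The next two lemmas are proved in Appendix~\ref{app:two}. In the first, the meter
runs up to $\sigma$ in state $\star$, and $z_i(t)$ is the probability that it
runs beyond $\sigma-t$ in state $i$.

\begin{lemma}[Lower Bound]\label{lem:lower}
In a yes/no context, let $z:[0,\sigma]\to[0,1]^{\mathcal I}$ be Lipschitz and
nondecreasing. Suppose that
\[
\textstyle F^\top z(t)-G^\top\int_0^tz\ \ge\ t\,d\qquad(0\le t\le\sigma),
\]
and that $\int_0^\sigma m_\theta\cdot(1,z)\le h_\theta$ for all $\theta$, with
equality for $\theta=0$. Then for each $k\ge1$ some valid metered mechanism with
$k$ positive levels has revenue at least
\[
\textstyle(1+\kappa)h_0+\int_0^\sigma(\beta-f\cdot z)-O(1/k).
\]
\end{lemma}

In the second lemma, $N_j$ is the distribution function of a random cap with
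which guard $j$ imitates the main type.

\begin{lemma}[Upper Bound]\label{lem:upper}
In a yes/no context, let $N:[0,\sigma]\to[0,1]^{\mathcal J}$ be Lipschitz and
nondecreasing. Suppose that
\[
\textstyle FN(t)-G\int_0^tN\ \le\ t\,f\qquad(0\le t\le\sigma),
\]
and that $N(0)=0$, $d\cdot N(\sigma)=\beta$ and $d\cdot\dot N\ge\rho>0$ almost
everywhere. Then a protocol with at most $k$ transfer nodes on each path has
revenue at most
\[
(1+\kappa)h_0+\int_0^\sigma(\beta-d\cdot N)-\frac{\rho\,\sigma^2}{2(k+1)}.
\]
\end{lemma}

As a first application we prove Theorem~\ref{thm:intro-example}.

\begin{example}
In Example 5.3 of~\cite{BKP} the state is $\omega\in\{0,1\}$. For both types one
action pays $\omega$ and the other pays $1-9\omega$. We call these actions $\no$
and $\yes$, and let $\star$ be the state $\omega=0$. The types, which we
renumber, have $m_0=(0.2,0.3)$ and $m_1=(0.3,0.2)$. For every
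$\kappa\in(2/3,3/2)$ this is a yes/no context with
\begin{gather*}
F=1.8,\quad G=0.2,\quad d=0.3,\quad h_0=0.2,\quad h_1=0.3,\quad W=1.5,\\
f=0.3\kappa-0.2,\qquad\beta=0.3-0.2\kappa .
\end{gather*}
The function $z(t)=\frac32(e^{t/9}-1)$ satisfies $Fz(t)-G\int_0^tz=td$. Define
$\sigma$ by $\int_0^\sigma(0.2+0.3z)=0.2$. This is the equation
$81e^{\sigma/9}=85+5\sigma$, and $\sigma\approx0.8962$. We have $z(\sigma)<1$,
and $m_1\le1.5\,m_0$ gives $\int_0^\sigma m_1\cdot(1,z)\le h_1$. So
Lemma~\ref{lem:lower} applies.

By the intermediate value theorem we can choose $\kappa$ with
$\beta=fz(\sigma)$. Since $f<d$, Lemma~\ref{lem:upper} applies to $N=fz/d$, with
$\rho=f/6$. As $dN=fz$, the two bounds agree apart from their terms of order
$1/k$. Using~\eqref{eq:maintype},
\[
\OPT=\int_0^\sigma(m_0+m_1)\cdot(1,z)=\frac12\Bigl(\sigma+\frac23(1-\sigma)\Bigr)=\frac{2+\sigma}{6},
\]
and the loss with $k$ payments is $\Theta(1/k)$. If $\sigma$ were algebraic then
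so would be $e^{\sigma/9}$. This contradicts the Hermite--Lindemann theorem that
$e^x$ is transcendental for every algebraic $x\ne0$.
\end{example}

\section{Undecidability of the Exact Problem}
\label{sec:undecidable}

A \emph{two-counter machine} has counters $c_1,c_2\in\{0,1,2,\dots\}$ and finitely
many control states and transitions. A transition has a source state, a target
state, some tests of the form $c_i=0$ or $c_i>0$, and an increment in
$\{-1,0,1\}^2$. It decrements only counters that it tests to be positive. At most
one transition is enabled in any configuration, and the machine halts when none
is. We use Minsky's theorem~\cite{Minsky} that there is a fixed machine for which
halting from a given initial configuration is undecidable.

\subsection{Linear Differential Inequalities}

\begin{defn}[Differential System]
A \emph{differential system} consists of a vector $v^0\in\Q^n$ and finitely many
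inequalities $a\cdot v+b\cdot\dot v\le c$ with constant rational coefficients,
including the bounds $|\dot v_i|\le300$. A \emph{solution} is a Lipschitz curve
$v:[0,1]\to\R^n$ with $v(0)=v^0$ that satisfies all the inequalities almost
everywhere.
\end{defn}

\begin{theorem}[Simulation]\label{thm:simulation}
From a two-counter machine and an initial configuration one can compute a
differential system and a rational vector $\bar v$ with the following properties.
If the machine halts, the system has no solution. If it runs forever, the system
has a solution with $\int_0^1v=\bar v$. The numbers of coordinates and of
inequalities depend only on the machine.
\end{theorem}

The proof is in Appendix~\ref{app:undecidable}. Convexity creates two obstacles.
First, there is no built-in way to switch between steps. We construct a clock
from variables that can stay nonnegative only by braking as hard as possible,
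which forces a unique sequence of phases of lengths $\frac12,\frac14,\dots$.
Second, a solution might write a configuration as a mixture and send the parts
along different transitions. We encode a counter by a parabola that touches zero.
One linear inequality, imposed throughout a phase, says that each part is a
nonnegative parabola, and then all parts must touch zero at the same point.

\subsection{From Inequalities to Contexts}

Yes/no contexts need positive data. The next lemma, also proved in
Appendix~\ref{app:undecidable}, puts Theorem~\ref{thm:simulation} in that form.
It also replaces the absence of a solution by a certificate $\zeta$.

\begin{lemma}[Positive Form]\label{lem:positive}
From a two-counter machine and an initial configuration one can compute
$F,G\in\Q^{K\times J}$, $f\in\Q^K$ and $d\in\Q^J$ with positive entries, a
rational vector $\bar g\in[0,1]^K$, and a polynomial curve $Z:[0,2]\to[0,1)^K$
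with rational coefficients. The dimensions $K,J$ depend only on the machine, and
with $\varphi(t)=3Kt+t^2/2$ the following hold.
\begin{enumerate}
\item[(a)] $\one\cdot f>\varphi(1)$, $\ \one\cdot d>\varphi(1)$ and
$F\one\ge f+\bar g$.
\item[(b)] $Z(0)=0$, and on $[0,2]$ we have $\dot Z>0$,
$\ F^\top Z(t)-G^\top\int_0^tZ=td$ and $f\cdot Z=\varphi$.
\item[(c)] If the machine runs forever, there is a Lipschitz nondecreasing
$U:[0,1]\to[0,1]^J$ with $U(0)=0$, $\ FU(t)-G\int_0^tU=tf$,
$\ d\cdot U=\varphi$ and $G\int_0^1U=\bar g$.
\item[(d)] If the machine halts, there is a Lipschitz $\zeta:[0,2]\to\R^K$ with
$\zeta(0)=0$, $\ F^\top\zeta(t)-G^\top\int_0^t\zeta\ge0$ for all $t$, and
$\int_0^1f\cdot\zeta<0$.
\end{enumerate}
\end{lemma}

We use these data twice. In the first reduction an infinite run becomes a family
of deviations that holds the revenue down. In the second we transpose the
matrices, and an infinite run becomes the seller's payment schedule.

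\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:positive} to Minsky's machine, so that $K$ and $J$ are
constants. Put $\beta=\varphi(1)$ and $V=\int_0^1(\beta-\varphi)$, a rational
number in $(0,\beta)$.

If the machine halts, let $\Gamma=-\int_0^1f\cdot\zeta>0$ and
$Z^\pm=Z\pm\eps\zeta$. For small $\eps>0$ both curves are nondecreasing on
$[0,2]$, start at $0$, take values in $[0,1]^K$, and satisfy
$f\cdot\dot Z^\pm\ge1$ almost everywhere. By (b) and (d),
\begin{equation}\label{eq:pm}
\textstyle F^\top Z^-(t)-G^\top\int_0^tZ^-\ \le\ td\ \le\ F^\top Z^+(t)-G^\top\int_0^tZ^+ .
\end{equation}
If $\sigma=1+O(\eps)$, then $\beta-f\cdot Z^\pm=O(\eps)$ between $1$ and
$\sigma$, and therefore
\begin{equation}\label{eq:firstorder}
\textstyle\int_0^\sigma(\beta-f\cdot Z^\pm)=V\pm\eps\Gamma+O(\eps^2).
\end{equation}

In both reductions we specify the data, the numbers $h_j$ and $\kappa$. We then
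set $h_0=\sum_jh_j$, define $m_0$ by~\eqref{eq:maintype}, and take an integer $W$
large enough for~\eqref{eq:sizes}. The vector $m_0$ is positive by (a). The
result is a rational yes/no context with at most $\max(K,J)+1$ states and at most
that many types.

\smallskip\noindent\emph{Questions (i) and (ii).}
Use the data $(F,G,f,d)$ and $h_j=2\,m_j\cdot\one$. Let $\kappa$ be the positive
rational number for which $\int_0^1m_0\cdot(1,Z)=h_0$. The target is
$R=(1+\kappa)h_0+V$.

If the machine runs forever, apply Lemma~\ref{lem:upper} with $N=U$, $\sigma=1$
and $\rho=1$. Every protocol has revenue strictly below $R$, so both answers are
no.

If the machine halts, define $\sigma$ by $\int_0^\sigma m_0\cdot(1,Z^+)=h_0$. The
integrand is at least $m_0(\star)>0$ and its integral over $[0,1]$ is
$h_0+O(\eps)$, so $\sigma=1+O(\eps)$. Since $\sigma\le2$, we have
$\int_0^\sigma m_j\cdot(1,Z^+)\le h_j$. By~\eqref{eq:pm}, Lemma~\ref{lem:lower}
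applies to $z=Z^+$, and~\eqref{eq:firstorder} gives
$\OPT\ge R+\eps\Gamma-O(\eps^2)>R$ for small $\eps$. Both answers are yes.

\smallskip\noindent\emph{Question (iii).}
Use the data $(F^\top,G^\top,d,f)$, so that the guards are now indexed by the $K$
rows of $F$. Let $h_j=f_j+\bar g_j$ and $\kappa=1-V/h_0$, which is positive
because $h_0>\beta>V$. By (a) we have $\ell_{\theta,\yes}\cdot\one\ge h_\theta$
for each guard, and hence for the main type. So $L_\theta(\one)=h_\theta$ for all
$\theta$, and the full surplus is
\[
2h_0=(1+\kappa)h_0+V .
\]

If the machine runs forever, (c) gives $\int_0^1m_j\cdot(1,U)=h_j$ for each
guard. Consequently $\kappa\int_0^1m_0\cdot(1,U)=h_0-V=\kappa h_0$.
Lemma~\ref{lem:lower} with $z=U$ and $\sigma=1$, together
with~\eqref{eq:trivial}, shows that $\OPT=2h_0$.

If the machine halts, define $\sigma$ by $f\cdot Z^-(\sigma)=\beta$. Again
$\sigma=1+O(\eps)$. By~\eqref{eq:pm}, Lemma~\ref{lem:upper} applies to $N=Z^-$,
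and~\eqref{eq:firstorder} gives $\OPT\le2h_0-\eps\Gamma+O(\eps^2)<2h_0$ for small
$\eps$.
\end{proof}

\begin{remark}
For each fixed $k$, the existence of $k$ levels for which $\mathbf{LP}$ has value
at least $R$ is a sentence of the first-order theory of the reals, which is
decidable~\cite{Tarski}. By Theorem~\ref{thm:normal}, the yes-instances of (i)
are thus recursively enumerable. By Theorem~\ref{thm:intro-metered}, so are the
yes-instances of (ii) and the no-instances of (iii). None of the three questions
is therefore harder than the halting problem. It also follows that no computable
function of $(u,\mu,R)$ bounds the size of the smallest protocol that extracts
$R$, when one exists.
\end{remark}

\section{Open Problems}

\begin{enumerate}
\item \textbf{Small contexts:} The constant in Theorem~\ref{thm:main} comes from
a universal machine and is large. Is the exact problem decidable with two types,
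or with two states? Theorem~\ref{thm:intro-example} suggests that transcendental
number theory will be involved.
\item \textbf{Number of installments:} For a fixed context,
$O(\eps^{-2}\log(1/\eps))$ installments suffice to obtain $(1-\eps)\OPT$, and
$\Omega(1/\eps)$ can be necessary. We do not know the right exponent.
\end{enumerate}

\appendix

\section{Proofs omitted from Section~\ref{sec:metered}}
\label{app:metered}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\phi_\theta$ be the given strategy of type $\theta$. Define
$y^\theta_{i,a}(\omega)$ as the probability, given $\omega$, that $\phi_\theta$
pays $t_i$ in total and takes action $a$. Honest play then has the required law,
and each type has the same cost as before. It remains to show that any pure
deviation in the metered mechanism can be matched in the original protocol at no
greater cost.

This is clear for defecting at the root. Any other deviation has a report
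$\theta$, a cap $t_q$, an action $b$ to take on defecting, and an action $b(i,a)$
to take when $a$ is recommended at stage $i\le q$. In the original protocol,
follow $\phi_\theta$ with two changes. If it is about to make a payment that
brings the total above $t_q$, defect and take $b$. If it finishes with total
$t_i\le t_q$ and action $a$, take $b(i,a)$.

Transfers are nonnegative, so the first case occurs exactly on those runs of
$\phi_\theta$ whose total exceeds $t_q$. Given $\omega$, the action therefore has
the same law as under the deviation. The payment is the same in the second case.
In the first case it is at most $t_q$, while the deviation pays exactly $t_q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
For $t\in[0,B]$ let $\hat t$ be the largest of the prescribed levels that is at
most $(1-\eps)t$. The map $t\mapsto\hat t$ is nondecreasing, and
\begin{equation}\label{eq:round}
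\eps t\ \le\ t-\hat t\ \le\ (\eps+\eps^2)t+\delta .
\end{equation}

Let $\M$ be any valid metered mechanism, with levels $t_i$ and revenue $R$.
By~\eqref{eq:trivial}, $R\le H$. We may assume that $B$ is a level, since
inserting a level at which the seller never stops preserves validity. Form a
protocol $\M'$ from $\M$ as follows. The message ``continue'' at level $B$ now
leads to a leaf, and each remaining transfer $t_{i+1}-t_i$ is replaced by
$\hat t_{i+1}-\hat t_i\ge0$. A strategy in $\M'$ can be viewed as a strategy in
$\M$ that never pays more than $B$, and it has the same regret in both.

In what follows, costs, regrets and payments are summed over the types. Let $C_0$
be the cost of honest play in $\M$. Let $\phi$ be honest play with cap $B$, with
an arbitrary action on defecting. By Markov's inequality the cap binds with
probability at most $H/B$. So $\phi$ has at most $H^2/B=\delta$ more regret than
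honest play, and its cost in $\M$ is at most $C_0+\delta$. That cost is also at
least $C_0$, so the payment $\Pi$ of $\phi$ in $\M$ is at least $R-\delta$.

Let $\phi'$ consist of optimal strategies in $\M'$, and let $\Pi'$ be its payment
in $\M$. Its cost in $\M$ is at least $C_0$. By~\eqref{eq:round},
\[
C_0-(\eps+\eps^2)\Pi'-\delta\ \le\ \mathrm{cost}_{\M'}(\phi')\ \le\
\mathrm{cost}_{\M'}(\phi)\ \le\ C_0+\delta-\eps\Pi .
\]
Hence $(1+\eps)\Pi'\ge R-\delta-2\eps S$. Since
$1-\eps-\eps^2\ge(1-2\eps)(1+\eps)$, the revenue of $\M'$ is at least
\[
(1-\eps-\eps^2)\Pi'-\delta\ \ge\ (1-2\eps)R-2\delta-2\eps S\ \ge\ (1-2\eps)R-3\eps S .
\]
All total payments in $\M'$ are among the prescribed levels. By
Theorem~\ref{thm:normal}, the value of $\mathbf{LP}$ is at least this revenue. By
the same theorem $R$ can be taken arbitrarily close to $\OPT$, and $S\le\OPT$
by~\eqref{eq:trivial}.
\end{proof}

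\section{Proofs omitted from Section~\ref{sec:two}}
\label{app:two}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Write $\bar z=(1,z)$. The first hypothesis says that
$\int_0^tm_\theta\cdot\bar z\le\ell_{\theta,\yes}\cdot\bar z(t)$ for each guard
$\theta$. Summing over the guards and using~\eqref{eq:maintype}
and~\eqref{eq:sizes} gives the same inequality for $\theta=0$. Also
$\ell_{\theta,\no}\cdot\bar z(t)=h_\theta$. With the second hypothesis we obtain
\begin{equation}\label{eq:stay}
\textstyle\int_0^tm_\theta\cdot\bar z\ \le\ L_\theta(\bar z(t))\qquad
\text{for all }\theta\text{ and }t\le\sigma .
\end{equation}

Let $\Delta=\sigma/k$. Each function $m_\theta\cdot\bar z$ is Lipschitz,
nondecreasing and at least $m_\theta(\star)>0$. So there is a positive
$\lambda=1-O(1/k)$ such that, for all $\theta$ and $n=1,\dots,k$,
\begin{equation}\label{eq:riemann}
\lambda\Delta\,m_\theta\cdot\bar z(n\Delta)\ \le\
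\int_{(n-1)\Delta}^{n\Delta}m_\theta\cdot\bar z\ \le\ \Delta\,m_\theta\cdot\bar z(n\Delta).
\end{equation}
Use the levels $t_q=\lambda q\Delta$ for $0\le q\le k$, and ignore the report.
Put $x_{-1}=\one$, $x_q=\bar z((k-q)\Delta)$ for $0\le q<k$, and $x_k=0$. In
state $\omega$ the seller stops at stage $q$ with probability
$x_{q-1}(\omega)-x_q(\omega)\ge0$. She recommends $\yes$ if $\omega=\star$ and
$\no$ otherwise.

Honest play has no regret. A cap $t_q$ with $q<k$ gives type $\theta$ regret at
least $L_\theta(x_q)$ and saves him
$\lambda\Delta\sum_{n=1}^{k-q}m_\theta\cdot\bar z(n\Delta)$.
By~\eqref{eq:riemann} and~\eqref{eq:stay}, the saving is at most $L_\theta(x_q)$.
The mechanism is therefore valid. By~\eqref{eq:riemann} its revenue is at least
$\lambda\int_0^\sigma\sum_\theta m_\theta\cdot\bar z$. The lemma follows because
$\sum_\theta m_\theta=(1+\kappa)m_0+(\beta,-f)$ and
$\int_0^\sigma m_0\cdot\bar z=h_0$.
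\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Extend $N$ to be constant after $\sigma$. The inequality
$FN(t)-G\int_0^tN\le tf$ then holds for all $t\ge0$. Fix a protocol and optimal
strategies. Let $\phi$ be the strategy of the main type, with payment $P_0$ and
regret $D_0$. He could pay nothing and answer $\no$, so $P_0+D_0\le h_0$.

Consider the following strategy for guard $j$. He draws an independent cap
$s\in[0,\infty]$ with $\Pr[s\le t]=N_j(t)$ for finite $t$. He follows $\phi$,
except that he defects and answers $\yes$ if $\phi$ is about to bring the total
payment above $s$. The actual payment of guard $j$ is at most his optimal cost,
and hence at most the cost of this strategy.

To bound that cost, fix $\omega$ and a complete run of $\phi$, with total payment
$T$ and action $\alpha$. Let $\underline s$ be the largest running total of this
run that is at most $s$, counting $0$ as a running total. The guard departs from
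the run exactly when $s<T$, which has probability $N_j(T)$, and he has then paid
$\underline s$. Integration by parts shows that he pays on average
\[
T\,(1-N_j(T))+\int_0^T\underline s\,\dot N_j(s)\,ds
=T-\int_0^TN_j-\int_0^T(s-\underline s)\,\dot N_j(s)\,ds .
\]
His average regret term is at most
$\ell_{j,\alpha}(\omega)+N_j(T)\,\ell_{j,\yes}(\omega)$.

Weight the payment by $m_j(\omega)$, add the regret term, and sum over $j$.
By~\eqref{eq:maintype} and~\eqref{eq:sizes},
$\sum_j\ell_{j,\alpha}(\omega)\le(1+\kappa)\,\ell_{0,\alpha}(\omega)$. If
$\omega=i\in\mathcal I$, the other terms add up to at most
\[
\sum_j\Bigl(F_{ij}N_j(T)+G_{ij}\Bigl(T-\int_0^TN_j\Bigr)\Bigr)
\le\Bigl(f_i+\sum_jG_{ij}\Bigr)T=\kappa\,m_0(i)\,T .
\]
If $\omega=\star$, then since $\sum_jd_j=\kappa m_0(\star)+\beta$ they add up to
\[
\kappa\,m_0(\star)\,T+\int_0^{T}\bigl(\beta-d\cdot N(s)-(s-\underline s)\,d\cdot\dot N(s)\bigr)\,ds .
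\]
This integrand vanishes for $s>\sigma$. For $s\le\sigma$ we have
$\beta-d\cdot N(s)\ge\rho(\sigma-s)$. With $T'=\min(T,\sigma)$, the integral is
therefore at most
\[
\int_0^\sigma(\beta-d\cdot N)-\rho\int_{T'}^\sigma(\sigma-s)\,ds-\rho\int_0^{T'}(s-\underline s)\,ds .
\]
The running totals cut $[0,T']$ into at most $k$ intervals. Together with
$[T',\sigma]$ these are at most $k+1$ intervals of total length $\sigma$, and the
last two integrals add up to half the sum of their squared lengths. By the
Cauchy--Schwarz inequality the expression is at most
\[
\Lambda=\int_0^\sigma(\beta-d\cdot N)-\frac{\rho\,\sigma^2}{2(k+1)} .
\]

Average over the runs and sum over $\omega$. The guards pay at most
$(1+\kappa)D_0+\kappa P_0+\Lambda$ in total. So the revenue is at most
$(1+\kappa)(P_0+D_0)+\Lambda\le(1+\kappa)h_0+\Lambda$.
\end{proof}

\section{Proofs omitted from Section~\ref{sec:undecidable}}
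\label{app:undecidable}

\subsection{The Clock}

For an integer $k$ let $s_k=1-2^{-k}$ and $I_k=[s_k,s_{k+1}]$, an interval of
length $2^{-k-1}$. The \emph{phases} $I_0,I_1,\dots$ cover $[0,1)$. The
\emph{color} of $I_k$ is $k\bmod4$. Let $\chi^*_i$ be the indicator function of
the phases of color $i$, with indices taken modulo $4$.

For $k\ge0$ let $B_k$ be the $C^1$, piecewise quadratic function that vanishes to
the left of $I_{k-2}$, has second derivative $1$, $-6$, $8$ on $I_{k-2}$,
$I_{k-1}$, $I_k$ respectively, and has second derivative $0$ afterwards. These
three intervals have lengths $4h,2h,h$, where $h=2^{-k-1}$. At their right
endpoints $(B_k,\dot B_k)$ equals
\[
(8h^2,\,4h),\qquad(4h^2,\,-8h),\qquad(0,\,0).
\]
So $B_k$ vanishes to the right of $I_k$. It is nonnegative, because it increases
on $I_{k-2}$, is concave with positive end values on $I_{k-1}$, and equals
$4(s_{k+1}-t)^2$ on $I_k$. Let $w^*_i$ be the sum of the $B_k$ with
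$k\equiv i\pmod 4$. The summands have disjoint supports. Hence $w^*_i\ge0$,
$|\dot w^*_i|\le4$, $|\ddot w^*_i|\le8$, and $w^*_i(s_{k+1})=0$ whenever
$k\equiv i$.

\begin{lemma}[Clock]\label{lem:clock}
Consider measurable functions $\chi_0,\dots,\chi_3$ and functions $w_0,\dots,w_3$
with Lipschitz derivatives on $[0,1]$, subject to $w_i(0)=w^*_i(0)$,
$\dot w_i(0)=\dot w^*_i(0)$ and, almost everywhere,
\[
\textstyle\chi_i\ge0,\qquad\sum_i\chi_i=1,\qquad w_i\ge0,\qquad
\ddot w_i=8\chi_i-6\chi_{i-1}+\chi_{i-2}.
\]
Up to null sets, $(\chi^*,w^*)$ is the unique solution.
\end{lemma}

\begin{proof}
It is a solution by construction. Take any solution, and suppose inductively that
$\chi=\chi^*$ almost everywhere on $[0,s_k]$. Then $w$ and $w^*$ have the same
value and derivative at $s_k$. Let $i$ be the color of $I_k$. On $I_k$ we have
$\ddot w^*_i=8$ and $\ddot w_i\le8\chi_i+(1-\chi_i)$. Therefore
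\[
0\le w_i(s_{k+1})=w_i(s_{k+1})-w^*_i(s_{k+1})\le-7\int_{I_k}(s_{k+1}-t)(1-\chi_i(t))\,dt .
\]
This forces $\chi_i=1$, and so $\chi=\chi^*$, almost everywhere on $I_k$.
\end{proof}

The clock is a differential system in the twelve coordinates $\int_0^t\chi_i$,
$w_i$ and $\dot w_i$, with rational initial values. The substitution
$t\mapsto1-(1-t)/16$ preserves $\chi^*$ and divides $w^*$ by $256$. So the
integrals $\int_0^1(1-t)\chi_i^*$, $\int_0^1w_i^*$ and $\int_0^1\dot w_i^*$ of
these coordinates are sums of explicit rational geometric series. We take them as
the corresponding entries of $\bar v$.

\subsection{Proof of Theorem~\ref{thm:simulation}}

\xhdr{Codes}
Round $n\ge0$ consists of the phases $I_{4n},\dots,I_{4n+3}$ and simulates one
step of the machine. Let $\eta_n=16^{-n}$, and add a dummy counter $c_0=0$. The
code of the counter values $c$ in round $n$ is
\[
\langle c\rangle_n=\eta_n\,(1,\ y_0,y_1,y_2,\ y_0^2,y_1^2,y_2^2),\qquad
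\text{where }y_i=2^{-c_i}\eta_n/16 .
\]
Note that $0<y_i<\eta_n/8=|I_{4n+2}|$.

A \emph{register} is a block of seven coordinates, written
$(\lambda,b_0,b_1,b_2,g_0,g_1,g_2)$. It \emph{passes} the test $c_i=0$ if
$b_i=b_0$, and the test $c_i>0$ if $2b_i\le b_0$. A positive multiple of
$\langle c\rangle_n$ passes exactly the tests that $c$ satisfies, and the zero
register passes all tests.

For a transition $e$ with increments $\delta_1,\delta_2$, and with $\delta_0=0$,
let $M_e$ be the diagonal matrix that multiplies $\lambda$ by $16^{-1}$, $b_i$ by
$2^{-\delta_i}16^{-2}$, and $g_i$ by $4^{-\delta_i}16^{-3}$. Then
$M_e\langle c\rangle_n=\langle c+\delta\rangle_{n+1}$ for every $n$.

\xhdr{The system}
Besides the clock, there is a register $S_q$ for each control state $q$, and
there are registers $X_e,Y_e$ for each transition $e$. We say that $S$
\emph{holds} the configuration $(q,c)$ in round $n$ if $S_q=\langle c\rangle_n$
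and $S_{q'}=0$ for $q'\ne q$. At time $0$, $S$ holds the initial configuration in
round $0$ and $X=Y=0$. We want the following rules to apply during the phases of
each color.
\begin{itemize}
\item \textbf{Color 0.} $\dot S=0$.
\item \textbf{Color 1.} $\dot S=0$, $\dot X=0$ and $Y=X$. Each $X_e$ passes the
tests of $e$. For each $q$, $S_q=\sum_{e\text{ leaving }q}X_e$.
\item \textbf{Color 2.} $\dot X=0$. Each register $Y_e$ satisfies
$\dot\lambda=0$, $\dot b_i=-\lambda$, $\dot g_i=-2b_i$ and $g_i\ge0$, for
$i=0,1,2$.
\item \textbf{Color 3.} $\dot X=0$. For each $q$,
$S_q=\sum_{e\text{ entering }q}M_eX_e$.
\end{itemize}
Let $v$ be the vector of all coordinates, and impose $|\dot v_j|\le300$ on each
of them. This bounds $v$ as well. Every rule is a conjunction of inequalities
$a\cdot v+b\cdot\dot v\le0$. For each such inequality of color $i$ we impose
\[
a\cdot v+b\cdot\dot v\le M(1-\chi_i),
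\]
where $M$ is a rational upper bound on all the left sides, computed from the
bounds on $v$ and $\dot v$. This is a differential system. By
Lemma~\ref{lem:clock}, its solutions consist of the clock together with registers
that have the given initial values, satisfy the derivative bounds, and obey each
rule almost everywhere on the phases of its color. By continuity, the rules that
involve no derivative then hold everywhere on the closed phases.

\xhdr{A solution forces an infinite run}
Suppose that at the start of round $n$ the registers $S$ hold $(q,c)$. They are
constant during the first two phases of the round, and $X$ is constant during the
last three. Write $(\lambda_e,b_{e,0},\dots,g_{e,2})$ for this constant value of
$X_e$.

At the start of the phase of color 2 we have $Y_e=X_e$. After a further time
$\tau$, the coordinate $g_i$ of $Y_e$ equals
\[
\pi_{e,i}(\tau)=g_{e,i}-2b_{e,i}\tau+\lambda_e\tau^2 .
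\]
So $\pi_{e,i}\ge0$ on $[0,\eta_n/8]$.

Over the transitions leaving a state $q'\ne q$, these polynomials sum to zero.
Each of them therefore vanishes identically, and $X_e=0$. Over the transitions
leaving $q$, they sum to $\eta_n(\tau-y_i)^2$. Each of them then has a zero, and
hence a double zero, at the interior point $y_i$. Thus
$\pi_{e,i}(\tau)=\lambda_e(\tau-y_i)^2$ with $\lambda_e\ge0$, which means that
\[
X_e=(\lambda_e/\eta_n)\,\langle c\rangle_n .
\]
These $\lambda_e$ sum to $\eta_n>0$, and any $e$ with $\lambda_e>0$ is enabled in
$(q,c)$ because $X_e$ passes its tests. So the machine does not halt at $(q,c)$.
The enabled transition $e$ is unique, so $X_e=\langle c\rangle_n$ and all other
$X_{e'}$ vanish. By the rule of color 3, $S$ holds the next configuration at the
start of round $n+1$. By induction the machine runs forever.

\xhdr{An infinite run gives a solution}
Suppose the machine runs forever, and that in step $n$ it has counters $c$ and
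takes the transition $e$. During $I_{4n}$, move $X_e$ and $Y_e$ linearly to
$\langle c\rangle_n$, and move the other registers of $X$ and $Y$ linearly to
zero. During $I_{4n+2}$, move $S$ linearly to the value that holds the next
configuration in round $n+1$. In the same phase let $Y_e$ have $\lambda=\eta_n$,
$b_i=\eta_n(y_i-\tau)$ and $g_i=\eta_n(y_i-\tau)^2$, where $\tau$ is the time
since the phase began. At all other times keep each register constant.

All the rules are obeyed. All values lie in $[-1,1]$ and tend to $0$ as $t\to1$.
A coordinate changes by at most $17\eta_n$ during $I_{4n}$, which has length
$\eta_n/2$, and the slopes during $I_{4n+2}$ are at most $8$ in absolute value.
So all slopes are at most $34$ in absolute value.

It remains to fix the integrals. No rule mentions $X$ or $Y$ during $I_0$, and no
rule mentions $S$ during $I_2$. To each register coordinate add a symmetric tent
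function on that phase, chosen so that the integral of the coordinate over
$[0,1]$ becomes $0$. The tent has base at least $1/8$ and signed area in
$[-1,1]$, so its slopes are at most $256$ in absolute value. The bounds
$|\dot v_j|\le300$ still hold. We may therefore set the register entries of
$\bar v$ to $0$. \qed

\subsection{Proof of Lemma~\ref{lem:positive}}

\xhdr{Passing to equations}
Take the system of Theorem~\ref{thm:simulation}, with inequalities
$a_h\cdot v+b_h\cdot\dot v\le c_h$. For any solution, the numbers $\dot v_i+300$
and the slacks of the inequalities are nonnegative, and their sum is at most
$M/2$ for a computable positive rational $M$.

Introduce a coordinate $U_{[i]}$ for each $v_i$, a coordinate $U_{(h)}$ for each
inequality, and two more coordinates $U_1,U_2$. Let $J$ be their total number.
Let $\mathcal U$ be the set of nondecreasing curves $U:[0,1]\to\R^J$ with
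$U(0)=0$ and $\one\cdot U(t)=t$. These curves are Lipschitz and take values in
$[0,1]^J$. Substitute
\[
v_i=v^0_i+MU_{[i]}-300\,\one\cdot U
\]
and consider the equations
\begin{equation}\label{eq:equations}
2\dot U_1=\one\cdot U,\qquad\qquad a_h\cdot v+b_h\cdot\dot v+M\dot U_{(h)}=c_h\quad\text{for all }h .
\end{equation}
If some $U\in\mathcal U$ satisfies them almost everywhere, then $v$ solves the
system. Conversely, a solution $v$ gives such a $U$: take $\dot U_1=t/2$ and
$\dot U_{[i]}=(\dot v_i+300)/M$, let $M\dot U_{(h)}$ be the slack of inequality
$h$, and choose $\dot U_2\ge0$ so that $\one\cdot\dot U=1$.

Identify an equation $p\cdot\dot U-q\cdot U=r$ with the row vector
$(p,q,r)\in\Q^J\times\Q^J\times\Q$. Let $E_l=(p_l,q_l,r_l)$, $l=1,\dots,n$, be
the equations~\eqref{eq:equations}. The term $q_l\cdot U(t)$ equals $t$ in the
first equation and $-a_h\cdot(v(t)-v^0)$ in the others. So from $\bar v$ we can
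compute rational numbers $\bar q_l$ with the following property: if the machine
runs forever, some $U\in\mathcal U$ satisfies~\eqref{eq:equations} and has
$q_l\cdot\int_0^1U=\bar q_l$ for all $l$. After scaling the equations, we may
assume that every $\bar q_l$ and every entry of every $E_l$ lies in
$[-\frac12,\frac12]$.

\xhdr{Making the entries positive}
Let $K=2(n+1)\ge4$, let $e_1$ be the unit vector of the coordinate $U_1$, and put
\[
d=3K\,\one+2e_1,\qquad E_0=(\one,0,1),\qquad E^*=(d,\one,3K).
\]
Every $U\in\mathcal U$ satisfies $E_0$. If it satisfies~\eqref{eq:equations},
then it also satisfies $E^*=3KE_0+(2e_1,\one,0)$. Define $(F,G,f)$ as the matrix
with the $K$ rows
\[
\text{row }0^\pm:\ \ E^*\pm2KE_0,\qquad\qquad\text{row }l^\pm:\ \ E^*\pm E_l\quad(1\le l\le n).
\]
The entries of $F$ and $f$ are at least $K$, and those of $G$ are at least
$\frac12$. The rows sum to $KE^*$. Put $\bar g_{0^\pm}=\frac12$ and
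$\bar g_{l^\pm}=\frac12\pm\bar q_l$.

\smallskip\noindent\emph{Part (a).}
Both $\one\cdot f=3K^2$ and $\one\cdot d=3KJ+2$ exceed $\varphi(1)=3K+\frac12$.
We have $F_{ij}\ge f_i-1$ for all $i,j$. Since $J\ge2$ and $f_i\ge4$, it follows
that $(F\one)_i\ge2(f_i-1)\ge f_i+1\ge f_i+\bar g_i$.

\smallskip\noindent\emph{Part (b).}
Let $Z_{0^\pm}(t)=t/K\pm t^2/(8K)$, and $Z_{l^\pm}(t)=t/K$ for $l\ge1$. On
$[0,2]$ each coordinate has derivative at least $1/(2K)$ and value at most
$5/(2K)<1$. Combining the rows with the weights $Z(t)$ gives
$tE^*+\frac{t^2}2E_0$. In other words,
\[
F^\top Z(t)=td+\tfrac{t^2}{2}\one,\qquad G^\top Z(t)=t\one,\qquad f\cdot Z(t)=\varphi(t),
\]
which proves (b).

\smallskip\noindent\emph{Part (c).}
The curve $U$ found above satisfies every row, so $F\dot U-GU=f$ almost
everywhere. Integrating gives $FU(t)-G\int_0^tU=tf$. From $U_1(t)=t^2/4$ and
$\one\cdot U(t)=t$ we get $d\cdot U=\varphi$. The identity $G\int_0^1U=\bar g$
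holds by the definition of $\bar g$.

\smallskip\noindent\emph{Part (d).}
Let $(P,Q,r)$ be the matrix with rows $E_1,\dots,E_n$. The derivatives of the
curves in $\mathcal U$ are the measurable maps from $[0,1]$ to the probability
simplex of $\R^J$. They form a bounded, closed and convex subset of $L^2$, which
is therefore weakly compact. The set
\[
\mathcal C=\{P\dot U-QU-r:\ U\in\mathcal U\}\subseteq L^2([0,1];\R^n)
\]
is its image under a continuous affine map, so $\mathcal C$ is bounded, closed
and convex.

If the machine halts, then $0\notin\mathcal C$. Hence some element of $L^2$ has
inner product at least $1$ with every element of $\mathcal C$. Since $\mathcal C$
is bounded, we can approximate that element by a smooth function with compact
support in $(0,1)$ and keep all the inner products positive. Write this function
as $s\mapsto\gamma(1-s)$, extend $\gamma$ by zero to $[0,2]$, and put
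\[
\textstyle\Phi(t)=P^\top\gamma(t)-Q^\top\int_0^t\gamma,\qquad\gamma_0(t)=-\min_j\Phi_j(t).
\]
The function $\gamma_0$ is Lipschitz and $\gamma_0(0)=0$. By Fubini's theorem,
every $U\in\mathcal U$ satisfies
\[
0<\int_0^1\gamma(1-s)\cdot\bigl(P\dot U(s)-QU(s)-r\bigr)\,ds
=\int_0^1\bigl(\dot U(1-t)\cdot\Phi(t)-r\cdot\gamma(t)\bigr)\,dt .
\]
Choose $\dot U(1-t)$ to be the unit vector of the first coordinate that minimizes
$\Phi_j(t)$. This gives $\int_0^1(\gamma_0+r\cdot\gamma)<0$.

Finally let $\zeta_{0^\pm}=\pm\gamma_0/(4K)$, and $\zeta_{l^\pm}=\pm\gamma_l/2$
for $l\ge1$. Then $\zeta$ is Lipschitz and $\zeta(0)=0$. Combining the rows with
the weights $\zeta$ gives $\sum_{l=0}^n\gamma_lE_l$. Hence
\[
F^\top\zeta(t)-G^\top\int_0^t\zeta=\gamma_0(t)\one+\Phi(t)\ge0,\qquad
\int_0^1f\cdot\zeta=\int_0^1(\gamma_0+r\cdot\gamma)<0 ,
\]
as required. \qed

\end{document}
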